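\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Roman{theo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{prob}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\DMRD}{\mathsf{DMRD}}
\newcommand{\pmt}{\circledast}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\us}{\underline\sigma}
\newcommand{\ue}{\underline\eta}
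\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}

\title[Double shuffles over the integers]
{Double shuffles of multiple polylogarithms at roots of unity, over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Racinet proved that, over rings containing $\Q$, the solutions of the double
shuffle relations at the $N$-th roots of unity form a trivial torsor over the
affine line. We extend this theorem to all commutative rings, for every $N$,
with or without the distribution relations. The relations are taken with their
integer coefficients, and no torsion is removed. The affine line has to be
replaced by the spectrum of an explicit ring with divided powers. The proof of
the group law is direct and does not pass through the Lie algebra.
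\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_1,\dots,\sigma_r$ be $N$-th roots of unity. The numbers
\[
 L_{s_1,\dots,s_r}(\sigma_1,\dots,\sigma_r)=\sum_{n_1>\dots>n_r>0}
 \frac{\sigma_1^{n_1}\cdots\sigma_r^{n_r}}{n_1^{s_1}\cdots n_r^{s_r}}
\]
are both iterated sums and iterated integrals. For $N=1$ they are the polyzetas
$\zeta(s_1,\dots,s_r)$. Each description gives a rule for expanding a product.
The two rules, with a correction for the divergent terms, are the double shuffle
relations.

Racinet \cite{R} studied the solutions of these relations in rings containing
$\Q$. Together with the relations of weight one they define a scheme $\DMR$, and
the distribution relations cut out a subscheme $\DMRD$. His main theorem says
that each of them is a trivial torsor over the affine line, under its own fibre
at the origin. The coordinate on the line stands for $2\pi i$, or for $\zeta(2)$
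if $N\le2$. Our purpose is to remove the hypothesis that the ring contains $\Q$.

\subsection{Shuffle relations over a ring, examples}
Relations such as
\[
 \zeta(2)^2=2\zeta(2,2)+\zeta(4),\qquad \zeta(2)^2=2\zeta(2,2)+4\zeta(3,1)
\]
have integer coefficients, so they make sense in any ring. Their usual
consequences require divisions. For example, Euler's recursion
\[
 (2n+1)\zeta(2n)=2\sum_{0<j<n}\zeta(2j)\zeta(2n-2j)\qquad(n\ge2)
\]
does not determine $\zeta(p^j-1)$ modulo an odd prime $p$. We shall see that
$\zeta(p-1)$ is indeed a new parameter if $p\ge5$, and that Racinet's statement
is false if it is repeated word for word (\S\ref{ss:cons}). On the other hand,
the full system does determine $\zeta(p^j-1)$ for $j\ge2$. A large part of the
problem is to find the correct space of parameters.

\subsection{Earlier work}
Racinet's proof exponentiates a Lie algebra of coderivations, and therefore needs
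characteristic zero. Furusho gave a shorter account of its central step for
$N=1$, in the paper where he showed that associators satisfy the double shuffle
relations \cite{Fu}. Enriquez and Furusho described the group as the stabilizer
of a coproduct and constructed its Betti counterpart \cite{EF1,EF2}. They also
proved that it preserves inertia at infinity, a statement announced by \'Ecalle
and proved independently by Schneps and by Kawamura; see \cite{EF3,Ren}.
Yaddaden extended the stabilizer and Betti descriptions to all $N$
\cite{Y1,Y2}. These results concern rings containing $\Q$.

On the integral side, Alekseev, Podkopaeva and \v Severa \cite{APS} used the
Galois action to bound the denominators of a rational associator, and hence of a
rational solution for $N=1$. Machide \cite{Ma} studied the double shuffle
relations modulo $2$ by computer. The recent proofs of the Deligne--Drinfeld
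conjecture \cite{OA,H2} also work at the prime $2$, but they deal with the
associator and confluence relations.

\subsection{Main result}
Define positive integers $b_n$, depending on $N$, by their valuations:
\begin{equation}\label{eq:bn}
 v_p(b_n)=\begin{cases}
 \lfloor\frac n{p-1}\rfloor+v_p\bigl(\lfloor\frac n{p-1}\rfloor!\bigr)
   &\text{if }p\nmid N,\\[2pt]
 n+\lfloor\frac n2\rfloor+v_2(n!)&\text{if }p=2\text{ and }N\equiv2\bmod4,\\[2pt]
 n\,v_p(N)+v_p(n!)&\text{otherwise.}
 \end{cases}
\end{equation}
For $N=1$ these are Minkowski's numbers: $b_2=24$, $b_4=5760$, $b_6=2903040$.
Let $\mu$ be a variable, standing for $2\pi i$, and put
\[
 \B=\bigoplus_n\Z\,\frac{\mu^n}{b_n}\subset\Q[\mu],
\]
where $n\ge0$ is required to be even if $N\le2$. Theorem~\ref{th:main}, stated in
\S\ref{ss:statement}, says that \emph{over $\Z$, the schemes $\DMR$ and $\DMRD$
are trivial torsors over $\Spec\B$, under their fibres at the origin.} Tensoring
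with $\Q$ gives back Racinet's theorem. We do not determine the size of the
groups. In particular we do not settle his question whether, for $N=1$, the group
is that of Grothendieck--Teichm\"uller.

\subsection{Proof}
Each solution has a \emph{reflection datum}, a formal version of the sine and
cotangent series. In Section~\ref{s:action} we show that two solutions with the
same datum differ by a solution with trivial datum. This rests on a formal
version of the reduction of multitangent functions to monotangents. In
Section~\ref{s:func} we deduce from it the functional equations of the datum. We
also eliminate the weights $p^j-1$, $j\ge2$, by means of Jacobson's formula.

Section~\ref{s:exist} constructs a solution over $\B$, by extending the method of
\cite{APS} to all $N$. This is where Racinet's results over $\Q$ and the motivic
fundamental groupoid are used. Section~\ref{s:trans} constructs the map to
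$\Spec\B$ and shows that it determines the reflection datum.

\subsection{Terminology and notation}
The letter $k$ denotes an arbitrary commutative ring, and
$k_{(p)}=k\otimes\Z_{(p)}$. Tensor products of algebras of series are completed.
We write $(\Phi|w)$ for the coefficient of a word $w$ in $\Phi$.

A series $E\in1+tk[[t]]$ is \emph{exponential} if $E(t+u)=E(t)E(u)$. Such a series
is the same thing as a homomorphism to $k$ from the divided power ring
$\Z\{z\}=\bigoplus_j\Z\,z^j/j!$: it is the image of $e^{zt}$. If $r$ is
invertible in $k$, then $r$-th roots are unique in $1+tk[[t]]$.

\section{Formal study of the relations over a ring}

\subsection{The group $\MT$}
Let $\Gamma$ be a finite abelian group and
$X=\{x_0\}\cup\{x_\sigma:\sigma\in\Gamma\}$. Put $x=x_0$ and $y=x_1$. The algebra
$\U=k\ser X$ is graded by weight, the letters having weight one. Its coproduct
$\Delta$ makes the letters primitive.

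Following \cite{Y1}, we use the crossed product $\V=\U\rtimes\Gamma$, in which
$\Gamma$ commutes with $x$ and $\sigma x_\tau\sigma^{-1}=x_{\sigma\tau}$. It is
the completed free product of $k[[y]]$ and the commutative algebra
$\mathfrak a=k[[x]][\Gamma]$. The elements
\[
 y_{n,\sigma}=x^{n-1}\sigma y\qquad(n\ge1,\ \sigma\in\Gamma)
\]
form an alphabet $Y$ which freely generates $\W=k\oplus\V y$. Multiplication
identifies $\W\otimes\mathfrak a$ with $\V$. Let $\pi:\V\to\W$ be the projection
given by $x\mapsto0$, $\sigma\mapsto1$ on the factor $\mathfrak a$. We have
\begin{equation}\label{eq:word}
 x^{n_1-1}x_{\sigma_1}\cdots x^{n_r-1}x_{\sigma_r}
 =y_{n_1,\sigma_1}y_{n_2,\sigma_2/\sigma_1}\cdots
  y_{n_r,\sigma_r/\sigma_{r-1}}\,\sigma_r^{-1},
\end{equation}
so the restriction of $\pi$ to $\U$ is the map $\mathbf q\pi_Y$ of \cite{R}.

Let $\MT(k)$ be the set of $G\in\U$ with constant term $1$. For such a $G$, let
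$\kappa_G$ be the automorphism of $\V$ that fixes $\mathfrak a$ and sends $y$ to
$G^{-1}yG$. It preserves $\U$. Put
\[
 G\pmt v=G\kappa_G(v),\qquad A_G(v)=G\kappa_G(v)G^{-1}.
\]
The operator $v\mapsto G\pmt v$ is unipotent for the weight filtration, and
$\kappa_G\kappa_H=\kappa_{G\pmt H}$. Hence $\MT(k)$ is a group under $\pmt$. We
write $G^{\pmt-1}$ for the inverse.

The automorphism $A_G$ fixes $y$, conjugates $\mathfrak a$ by $G$, and preserves
$\W$. The action of $\MT(k)$ descends to $\W$:
\begin{equation}\label{eq:sG}
 \pi(G\pmt v)=s_G(\pi v),\qquad\text{where }s_G(w)=A_G(w)\,\pi(G).
\end{equation}
For $\gamma_1,\gamma_2\in1+yk[[y]]$ the definitions give
\begin{equation}\label{eq:central}
 (\gamma_1G)\pmt(\gamma_2H)=\gamma_1\gamma_2\,(G\pmt H).
\end{equation}

\subsection{The equations}
Write $\us$ for the elements of a central copy of $\Gamma$. The harmonic
coproduct $\Delta_*:\W\to\W\otimes\W$ is the algebra morphism for which
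\[
 \Y(s)=1+\sum_{n,\sigma}s^{-n}\us\,y_{n,\sigma}
\]
is group-like, $s$ and the $\us$ being scalars. The element $y=y_{1,1}$ is
primitive.

\begin{defi}\label{def:sol}
A series $\Phi\in\MT(k)$ is a \emph{solution} if
\begin{enumerate}
\item[(1)] $\Delta\Phi=\Phi\otimes\Phi$, and $(\Phi|x^n)=(\Phi|y^n)=0$ for $n\ge1$;
\item[(2)] $\Delta_*\pi(\Phi)=B(y\otimes1,1\otimes y)\cdot\pi(\Phi)\otimes\pi(\Phi)$
for some $B\in k[[u,v]]$.
\end{enumerate}
\end{defi}

Let $\pr:\W\to k[[y]]$ kill all the letters except $y_{1,1}$. Then
$B=(\pr\otimes\pr)\Delta_*\pi(\Phi)$. Thus (1) and (2) are homogeneous polynomial
equations over $\Z$ in the coefficients of $\Phi$. Condition (2) is the known
form of the regularized relation with a beta factor (see for instance
\cite{Mar}). It avoids the denominators of the gamma factor, which can be
recovered in a larger ring.

\begin{lem}\label{lem:gamma}
Let $\Phi$ be a solution. There are a $k$-algebra $k'$, free as a module on a
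basis containing $1$, and a series $\gamma\in1+yk'[[y]]$ such that
$\gamma(y)\pi(\Phi)$ is group-like for $\Delta_*$.
\end{lem}

\begin{proof}
Since $\Delta_*$ is counital, cocommutative and coassociative, $B(u,0)=1$, the
series $B$ is symmetric, and $B(u,v)B(u+v,w)=B(u,v+w)B(v,w)$. Let $k'$ be free on
symbols $\gamma_n$, $n\ge0$, and put $\gamma(u)=\sum\gamma_nu^n$. The rule
$\gamma(u)\gamma(v)=B(u,v)\gamma(u+v)$ defines a commutative and associative
product with unit $\gamma_0$. Now use (2).
\end{proof}

Conversely, if such a $\gamma$ exists over some ring containing $k$, then (2)
holds. If $k\supset\Q$, we can multiply $\gamma$ by $e^{-\gamma_1y}$, and it then
equals the correction factor of \cite[\S2.4]{R}. So over $\Q$ our definition is
Racinet's.

Put
\[
 c_{m,\sigma}=(\Phi|x^{m-1}x_\sigma),\qquad
 e_{m,\sigma}=c_{m,\sigma}+(-1)^mc_{m,\sigma^{-1}}.
\]

\begin{defi}
Let $\Gamma$ be the group of $N$-th roots of unity, $\xi=e^{2\pi i/N}$ and
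$L=\operatorname{lcm}(2,N)$. We let $\DMR(k)$ be the set of solutions that satisfy
the relations of weight one: for some $\nu\in k$,
\begin{equation}\label{eq:wt1}
 e_{1,\xi^a}=\Bigl(\frac L2-\frac{aL}N\Bigr)\nu\qquad(0<a<N).
\end{equation}
We let $\DMRD(k)$ be the subset defined by the distribution relations
\begin{equation}\label{eq:dist}
 p^d_*(\Phi)\in k[[y]]\cdot i_d^*(\Phi)\qquad(d\mid N).
\end{equation}
Here $p^d_*$ is the substitution $x\mapsto dx$, $x_\sigma\mapsto x_{\sigma^d}$,
and $i_d^*$ kills the $x_\sigma$ for which $\sigma$ is not a $d$-th power in
$\Gamma$.
\end{defi}

For $N\le2$, condition \eqref{eq:wt1} is empty. For $N\ge3$ one of the integers
in it is $1$, so $\nu$ is one of the $e_{1,\sigma}$; we then put $h=(L/2)\nu$. The
factor in \eqref{eq:dist} is found by killing all letters but $y$. Hence $\DMR$
and $\DMRD$ are affine schemes over $\Z$. Over $\Q$ they are the two schemes of
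Racinet's main theorem. In terms of $\mu$, his map to the line is given by
\begin{equation}\label{eq:mu}
 \mu=2h\quad(N\ge3),\qquad \mu^2=-24\,c_{2,1}\quad(N\le2).
\end{equation}

\subsection{Invariants of a solution}
The \emph{reflection datum} $\rho(\Phi)$ consists of the series
\[
 S(t)=B(t,-t)=\gamma(t)\gamma(-t),\qquad
 \Psi_\sigma(t)=\frac1t+\sum_{m\ge1}e_{m,\sigma}(-t)^{m-1}\quad(\sigma\in\Gamma).
\]
It is \emph{trivial} if it equals $\rho(1)$. The series $S=\sum S_mt^m$ has only
even terms, and $\Psi_{\sigma^{-1}}(t)=-\Psi_\sigma(-t)$. We put
\[
 f(t)=tS(t),\qquad E_\sigma(t)=f(t)\Psi_\sigma(t).
\]
For the complex solution, $f(t)=\sin(\pi t)/\pi$ and
$\Psi_\sigma(t)=\sum_{j\in\Z}\sigma^j/(j+t)$.

Suppose that $\Phi$ satisfies (1). Apply $x\mapsto t$, $x_\sigma\mapsto0$ to the
second factor of $\Delta\Phi$. This shows that
\begin{equation}\label{eq:transl}
 \Phi\text{ is invariant under }x\mapsto x+t.
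\end{equation}
The elements $z_{m,\sigma}=\ad_x^{m-1}(x_\sigma)$ freely generate a closed
subalgebra $\mathcal Z$, and $\U=\mathcal Z\otimes k[[x]]$ (Lazard elimination).
By \eqref{eq:transl}, $\Phi$ lies in $\mathcal Z$. Let
$D_{m,\sigma}(t)=1+c_{m,\sigma}t+\cdots$ be its image when $z_{m,\sigma}$ is sent
to $t$ and the other generators to $0$.

\begin{lem}\label{lem:D}
The series satisfying \textup{(1)} form a subgroup of $\MT(k)$. On this subgroup
$D_{m,\sigma}$ is exponential and multiplicative for $\pmt$; in particular
$c_{m,\sigma}$ is additive. The relations \eqref{eq:dist} also define a subgroup
of $\MT(k)$.
\end{lem}

\begin{proof}
If $\Phi$ is group-like, $v\mapsto\Phi\pmt v$ is an automorphism of the coalgebra
$(\U,\Delta)$. So the group-like series form a subgroup. Killing all letters but
$x$, or all but $y$, turns $\pmt$ into the ordinary product. This proves the first
assertion.

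The $z_{m,\sigma}$ are primitive, so $D_{m,\sigma}$ is exponential. The commutator
ideal of $\mathcal Z$ is stable under $\ad_x$ and contains
$\kappa_\Phi(x_\sigma)-x_\sigma$. Hence $\kappa_\Phi$ is the identity modulo this
ideal, and $D_{m,\sigma}$ is multiplicative.

Finally $p^d_*\kappa_G=\kappa_{p^d_*G}\,p^d_*$, as one checks on the letters, and
likewise for $i_d^*$. So both maps respect $\pmt$, and \eqref{eq:central} gives
the last assertion.
\end{proof}

\subsection{Detailed statement}\label{ss:statement}
For $N\ge3$, formula \eqref{eq:bn} amounts to the following description of
$\B_{(p)}$. For $N\le2$ one takes the even part.
\begin{enumerate}
\item[(a)] If $p$ is odd and $p\nmid N$, it is $\Z_{(p)}\{z\}[\mu]/(\mu^{p-1}-pz)$.
\item[(b)] If $p=2$ and $N$ is odd, it is $\Z_{(2)}\{\mu/2\}$.
\item[(c)] If $p$ is odd and $p\mid N$, or if $p=2$ and $4\mid N$, it is
$\Z_{(p)}\{\mu/N\}$.
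\item[(d)] If $p=2$ and $N\equiv2\bmod4$, it is
$\Z_{(2)}\{z\}[\mu/2]/((\mu/2)^2-4z)$.
\end{enumerate}
In each case the generators have divided powers in the ring. Hence
\begin{equation}\label{eq:pd}
 b_mb_n\mid b_{m+n},\qquad j!\,b_n^{\,j}\mid b_{jn}\quad(n\ge1).
\end{equation}
We denote by $0$ the homomorphism $\B\to k$ that kills the positive degrees.

\begin{theo}\label{th:main}
Let $N\ge1$. There is a morphism $\beta:\DMR\to\Spec\B$ of schemes over $\Z$,
equal to \eqref{eq:mu} over $\Q$, with the following properties. Let $k$ be any
commutative ring. For a homomorphism $\lambda:\B\to k$, let $\DMR_\lambda(k)$ and
$\DMRD_\lambda(k)$ be the fibres over $\lambda$.
\begin{enumerate}
\item[(i)] $\DMR_0(k)$ and $\DMRD_0(k)$ are subgroups of $\MT(k)$.
\item[(ii)] For every $\lambda$, they act freely and transitively on
$\DMR_\lambda(k)$ and $\DMRD_\lambda(k)$ respectively, by $\pmt$ on the left.
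\item[(iii)] For every $\lambda$, these two sets are non-empty.
\end{enumerate}
\end{theo}

\section{The action on the harmonic coproduct}\label{s:action}

In this section $\Gamma$ is any finite abelian group. A series over a graded ring
is called \emph{homogeneous} if its coefficients of weight $n$ have degree $n$.

\begin{prop}\label{prop:action}
Let $\Phi$ and $\tilde\Phi$ be solutions over $k$.
\begin{enumerate}
\item[(i)] If $\rho(\Phi)$ is trivial, then $\Phi\pmt\tilde\Phi$ is a solution
with datum $\rho(\tilde\Phi)$.
\item[(ii)] If $\rho(\Phi)=\rho(\tilde\Phi)$, then $\Phi\pmt\tilde\Phi^{\pmt-1}$
is a solution with trivial datum.
\item[(iii)] Suppose that $k=k_0\oplus\dots\oplus k_m$ is graded, that both
solutions are homogeneous, and that their data agree modulo $k_m$. Then
$\Phi\pmt\tilde\Phi^{\pmt-1}$ is a solution, whose series $S$ is the quotient of
those of $\Phi$ and $\tilde\Phi$.
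\end{enumerate}
\end{prop}

These statements, and those of Section~\ref{s:func}, can be checked in a ring
containing $k$. By Lemma~\ref{lem:gamma} we may therefore assume that $\gamma$ is
defined over $k$. Put
\[
 \Theta=\gamma(y)\Phi,\qquad\theta=\pi(\Theta),
\]
so that $\theta$ is group-like for $\Delta_*$.

\subsection{The multitangent series}
Let $\mathfrak b=k[[t]][\Gamma]$ be a central copy of $\mathfrak a$, with $t$ and
$[\sigma]$ corresponding to $x$ and $\sigma$. The decomposition
$\V=\W\otimes\mathfrak a$ gives a linear bijection $v\mapsto v^\natural$ from $\V$
to $\mathfrak b\ser Y$. Let $T$ be the substitution
\[
 y_{n,\sigma}\mapsto[\sigma]^{-1}(x-t)^{n-1}\sigma y
 =[\sigma]^{-1}\sum_j\tbinom{n-1}{j-1}(-t)^{n-j}y_{j,\sigma}.
\]
Let $w\mapsto\overline w$ be the anti-automorphism of $\mathfrak b\ser Y$ given by
\[
 y_{n,\sigma}\mapsto(-1)^ny_{n,\sigma^{-1}},\qquad t\mapsto-t,\qquad
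 [\sigma]\mapsto[\sigma]^{-1}.
\]

\begin{lem}\label{lem:T}
We have $\Theta^\natural=T(\theta)$. Both $\Theta^\natural$ and
$\overline{\Theta^\natural}$ are group-like for $\Delta_*$.
\end{lem}

\begin{proof}
By \eqref{eq:transl}, we may replace $x$ by $x-t$ in $\Theta$. Then apply the
linear map $vt^i\mapsto vx^i$, which leaves $\Theta$ unchanged. It kills the terms
coming from words that end in $x$. By \eqref{eq:word}, the other terms give
$\Theta^\natural=T(\theta)$.

The map $T$ changes $\Y(s)$ by the substitution of scalars $s\mapsto s+t$,
$\us\mapsto[\sigma]^{-1}\us$. The bar changes it by $s\mapsto-s$,
$\us\mapsto\us^{-1}$. So both maps are compatible with $\Delta_*$ on the letters,
hence everywhere.
\end{proof}

Over the ring $k((t))[\Gamma]$, consider the group-like series
\[
 \Y_t=1+\sum_{n,\sigma}t^{-n}[\sigma]^{-1}y_{n,\sigma},\qquad
 \G=\Theta^\natural\,\Y_t\,\overline{\Theta^\natural}.
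\]
Put $g_{n,\sigma}=(\G|y_{n,\sigma})$. Adding the contributions of the three
factors, in which the linear term of $\gamma$ cancels, we find
\begin{equation}\label{eq:g}
 g_{n,\sigma}=[\sigma]^{-1}\Bigl(t^{-n}
 +\sum_{m\ge n}\tbinom{m-1}{n-1}e_{m,\sigma}(-t)^{m-n}\Bigr).
\end{equation}
Equivalently, $\sum_ng_{n,\sigma}u^{n-1}=[\sigma]^{-1}\Psi_\sigma(t-u)$. We write
$\Res$ for the coefficient of $t^{-1}[1]$.

\subsection{Reduction to monotangents}
For the complex solution with $N=1$, the next formula is the reduction theorem of
Bouillot \cite{Bo}, whose coefficients Hirose related to symmetric polyzetas
\cite{H1}. Here it is deduced from the equations alone. The use of derivations is
modelled on the last lemma of \cite[\S4.3]{R}.

\begin{prop}\label{prop:red}
We have $\Res\G=f(y)$ and
\begin{equation}\label{eq:red}
 \G=f'(y)+\sum_{n,\sigma}g_{n,\sigma}\,A_\Theta(y_{n,\sigma})\,S(y).
\end{equation}
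Moreover $\Res(g_{n_1,\sigma_1}g_{n_2,\sigma_2}g_{n_3,\sigma_3})=0$ if some
$\sigma_i$ differs from $1$.
\end{prop}

\begin{proof}
Let $v\mapsto v^*$ be the anti-automorphism of $\V$ with $x^*=-x$, $y^*=-y$ and
$\sigma^*=\sigma^{-1}$. On $\U$ it is the antipode, so
$\Theta^*=\Phi^{-1}\gamma(-y)=\Theta^{-1}S(y)$. For $w\in\W$ we have
$w^*y=y\overline w$, as one checks on the letters.

If $a\in\mathfrak a$, then $\Res(\Y_ta^\natural)=ay$. Write $\Theta=\sum_ww\,a_w$,
with $w$ running over the words in $Y$ and $a_w\in\mathfrak a$. Then
\[
 \Res(\G a^\natural)=\sum_{w,w'}w\,a_w\,a\,a_{w'}^*\,y\,\overline{w'}
 =\Theta a\Theta^*y=A_\Theta(ay)\,S(y).
\]
So the two sides of \eqref{eq:red} have the same polar part. Taking $a=1$ gives
$\Res\G=f(y)$.

Let $\partial_{n,\sigma}$ be $\Delta_*$ followed by extraction of the coefficient
of $y_{n,\sigma}$ in the second factor. It is a derivation that commutes with
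$\Res$. It sends $y$ to $\delta_{n,\sigma}$, which is $1$ if $(n,\sigma)=(1,1)$
and $0$ otherwise. Since $\G$ is group-like,
$\partial_{n,\sigma}\G=g_{n,\sigma}\G$. Applying $r$ of these derivations to
$\Res\G=f(y)$, we get
\[
 \Res(\G\,g_{n_1,\sigma_1}\cdots g_{n_r,\sigma_r})
 =\delta_{n_1,\sigma_1}\cdots\delta_{n_r,\sigma_r}\,f^{(r)}(y).
\]
The coefficient of the empty word for $r=3$ gives the last assertion. For $r=2$ it
gives $\Res(g_{n_1,\sigma_1}g_{n_2,\sigma_2})=0$, because $f''(0)=0$. Together
with the case $r=1$, this shows that the two sides of \eqref{eq:red} have the same
residue against each $g_{n,\sigma}$. Their difference has no pole, so this residue
is its coefficient of $t^{n-1}[\sigma]$. Hence the difference is zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:action}}
Put $\rho=\rho(\Phi)$. By \eqref{eq:red} and \eqref{eq:g}, the series
\[
 \G^\rho=A_\Theta^{-1}(\G)=f'(y)+\sum g_{n,\sigma}\,y_{n,\sigma}S(y)
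\]
depends only on $\rho$. Consider the algebra morphism
$\Delta^\rho=(A_\Theta^{-1}\otimes A_\Theta^{-1})\Delta_*A_\Theta$. It makes $y$
primitive and $\G^\rho$ group-like. Taking polar parts, these two properties
determine it on every $y_{n,\sigma}$. So it too depends only on $\rho$, and it
equals $\Delta_*$ if $\rho$ is trivial. Since $\theta$ is group-like,
\eqref{eq:sG} gives
\begin{equation}\label{eq:intertw}
 \Delta_*\,s_\Theta=(s_\Theta\otimes s_\Theta)\,\Delta^\rho.
\end{equation}

In case (i), $\pi(\Theta\pmt\tilde\Theta)=s_\Theta(\tilde\theta)$ is therefore
group-like.

For (ii) and (iii), put $\tilde\rho=\rho(\tilde\Phi)$ and
$w=s_{\tilde\Theta}^{-1}(1)$. Then $\Delta^{\tilde\rho}w=w\otimes w$ by
\eqref{eq:intertw}. We claim that $\Delta^\rho w=\Delta^{\tilde\rho}w$. This is
clear in case (ii). In case (iii), give $\gamma_n$ the degree $n$ in
Lemma~\ref{lem:gamma} and kill the degrees above $m$. The enlarged ring still
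contains $k$ and satisfies the hypotheses. The map
$\Delta^\rho-\Delta^{\tilde\rho}$ kills $1$ and has its coefficients in $k_m$,
while the coefficients of $w-1$ have positive degree. This proves the claim. Hence
$\pi(\Theta\pmt\tilde\Theta^{\pmt-1})=s_\Theta(w)$ is group-like.

In all three cases we obtain a solution, by \eqref{eq:central} and
Lemma~\ref{lem:D}. Under $\pmt$ the series $\gamma$ multiply and the
$c_{m,\sigma}$ add, which gives the stated data. \qed

\section{Functional equations}\label{s:func}

\begin{prop}\label{prop:func}
Let $\Phi\in\DMR(k)$.
\begin{enumerate}
\item[(i)] We have $E_1=f'$ and
\begin{equation}\label{eq:add}
 f(t+u)=f(t)f'(u)+f'(t)f(u).
\end{equation}
\item[(ii)] If $N\ge3$, the series $H=f'+hf$ and $F=H/E_\xi$ are exponential, with
\[
 E_{\xi^a}=HF^{-a}\quad(0<a<N),\qquad F^N=H^2,\qquad h^2=6S_2.
\]
\item[(iii)] Let $\sigma$ have odd prime order $p$, and let $k$ be a
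$\Z_{(p)}$-algebra. Then $e_{p-1,\sigma^{-1}}$ is a fixed polynomial over
$\Z_{(p)}$ in the $e_{m,\tau}$ with $m<p-1$.
\item[(iv)] Let $N$ be even and $C(u)=\sum_nc_{2n,-1}u^{2n}$. Then
\begin{equation}\label{eq:two}
 E_{-1}=S\cdot(1-2C)=1,\qquad 2C-2C^2+\sum_n(2n-1)c_{2n,1}u^{2n}=0.
\end{equation}
\end{enumerate}
\end{prop}

\subsection{Commutative specializations}
Let $a=\sum a_{n,\sigma}\us s^{-n}$, where $a_{n,\sigma}$ is homogeneous of degree
$n$ in some commuting variables. Write $\ev{1+a}$ for the image of $\theta$ under
$y_{n,\sigma}\mapsto a_{n,\sigma}$, and $\ev a_r$ for the contribution of the
words with $r$ letters. Since $\theta$ is group-like,
$\ev{q_1q_2}=\ev{q_1}\ev{q_2}$. Apply this to a first-order variation $dq$ of $q$,
and then to $(1+a)(1-a)$. We get
\begin{equation}\label{eq:newton}
 d\ev q=\ev q\ev{dq/q}_1,\qquad 2\ev a_2=\ev a_1^2-\ev{a^2}_1.
\end{equation}
Clearly $\ev{1+u/s}=\gamma(u)$. Therefore $S(u)=\ev{1-u^2/s^2}$. Differentiating
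with respect to $u^2$ gives
\begin{equation}\label{eq:Sc}
 \sum_n nS_{2n}u^{2n}=-S(u)\sum_nc_{2n,1}u^{2n}.
\end{equation}

Now take variables $a_\sigma$, and grade by $\Gamma$ so that $a_\sigma$ has colour
$\sigma$. In $\Res\G=f(y)$, send $y_{1,\sigma}$ to $a_\sigma$ and the other
letters to $0$. The image of $\Y_t$ has a simple pole, so only the values of
$\Theta^\natural$ and $\overline{\Theta^\natural}$ at $t=0$ contribute. By
Lemma~\ref{lem:T}, we obtain:
\begin{equation}\label{eq:colour}
 f(a_1)\text{ is the part of colour $1$ of }\
 \Bigl(\sum a_\sigma\Bigr)
 \ev{\Bigl(1+\sum\frac{a_\sigma\us}s\Bigr)
     \Bigl(1-\sum\frac{a_\sigma\us^{-1}}s\Bigr)}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:func}}
(i) Killing the letters with $\sigma\ne1$ commutes with $\pi$ and with both
coproducts. It turns $\Phi$ into a solution for the trivial group, with the same
$S$ and $\Psi_1$. So assume $N=1$. Then
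\[
 \pr(\Theta^\natural)=\ev{1+\frac y{s+t}}=\frac{\gamma(t+y)}{\gamma(t)},
 \qquad\text{whence}\qquad\pr(\G)=\frac{f(t+y)}{f(t)}.
\]
The coefficient of $y$ gives $\Psi_1=f'/f$. The polar part of $\pr(\G)$ is
$f(y)/t$. So \eqref{eq:red} becomes $\pr(\G)=f'(y)+\Psi_1(t)f(y)$, which is
\eqref{eq:add}.

(ii) Let $\sigma_1\sigma_2\sigma_3=1$, the $\sigma_i$ not all equal to $1$. By
Proposition~\ref{prop:red}, the product
$\Psi_{\sigma_1}(t-u)\Psi_{\sigma_2}(t-v)\Psi_{\sigma_3}(t-w)$, expanded in powers
of $u,v,w$, has residue zero. By partial fractions, this residue is the sum of
those at $t=u,v,w$. We may clear denominators, since the differences of the
variables are not zero divisors:
\begin{multline}\label{eq:fay}
 f(v-w)E_{\sigma_2}(u-v)E_{\sigma_3}(u-w)
 +f(w-u)E_{\sigma_3}(v-w)E_{\sigma_1}(v-u)\\
 +f(u-v)E_{\sigma_1}(w-u)E_{\sigma_2}(w-v)=0.
\end{multline}
Take first the triple $(\sigma,\sigma^{-1},1)$. Using
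$E_{\sigma^{-1}}(t)=E_\sigma(-t)$ and (i), we get
$E_\sigma(v-u)=E_\sigma(v-w)E_\sigma(w-u)$. Thus, for $\sigma\ne1$, the series
$E_\sigma$ is exponential, with inverse $E_{\sigma^{-1}}$.

If no $\sigma_i$ is $1$, put $\Pi=E_{\sigma_1}E_{\sigma_2}E_{\sigma_3}$. Then
\eqref{eq:fay} becomes
\[
 f(v-w)\Pi(u)+f(w-u)\Pi(v)+f(u-v)\Pi(w)=0.
\]
Differentiating in $v$ at $v=w=0$ gives $\Pi=f'+\Pi'(0)f$. For the triples
$(\xi^a,\xi,\xi^{N-a-1})$ with $1\le a\le N-2$, relation \eqref{eq:wt1} gives
$\Pi'(0)=h$. So $H$ is exponential and $E_{\xi^{a+1}}=E_{\xi^a}F^{-1}$. This gives
the formula for $E_{\xi^a}$. The equality $E_{\xi^{N-1}}E_\xi=1$ then reads
$F^N=H^2$. Finally $H=1+ht+3S_2t^2+\cdots$ is exponential, so $h^2=6S_2$.

(iii) Put $P(u)=\ev{(1+u\us/s)(1-u\us^{-1}/s)}$. In \eqref{eq:colour}, keep only
the variable $a_\sigma=u$. It follows that the coefficient of $u^{p-1}$ in $P$ is
zero. By \eqref{eq:newton},
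\[
 P'(u)=P(u)\sum_{m\ge1}e_{m,\sigma^m}(-u)^{m-1}.
\]
This expresses the lower coefficients of $P$ as polynomials over $\Z_{(p)}$ in the
$e_{m,\sigma^m}$ with $m<p-1$. Comparing the coefficients of $u^{p-2}$ proves the
assertion.

(iv) Let $\eta=-1\in\Gamma$ and $P=\ev{1-(v+u\ue)^2/s^2}$. By \eqref{eq:colour},
the terms of $(u+v)P$ of even degree in $u$ add up to $f(v)$. The series $(u+v)P$
is symmetric in $u,v$, and all its terms have odd total degree. Hence
\[
 (u+v)P=f(u)+f(v).
\]
On the other hand $P=S(u)\ev{1-(v^2+2uv\ue)/(s^2-u^2)}$. By \eqref{eq:newton},
modulo $v^3$ the second factor equals
\[
 1-\frac{2v}u\,C+\frac{v^2}{u^2}\Bigl(2C^2-\sum_n(2n-1)c_{2n,1}u^{2n}\Bigr).
\]
No division by $2$ is needed here, because the words with two letters come with a
factor $4$. The coefficients of $v$ and $v^2$ in $(u+v)P$ now give
\eqref{eq:two}, since $u\Psi_{-1}(u)=1-2C$. \qed

\subsection{The weights $p^j-1$}
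If $p\eps=0$, every series $f=t+\eps t^{p^j}$ satisfies \eqref{eq:add}. We now
exclude $j\ge2$. The first half of the proof is a variant, over $k$, of the
preservation of inertia at infinity \cite{EF3}. The link between the weight $p-1$
and Jacobson's formula appears in \cite[\S3.3]{APS}.

\begin{prop}\label{prop:jac}
Let $N=1$, let $p$ be odd, and let $q=p^j$ with $j\ge2$. Let $\Phi$ be a solution
with $f=t+\eps t^q$. Assume that $p\eps=\eps^2=0$ and $\eps(\Phi-1)=0$. Then
$\eps=0$.
\end{prop}

\begin{proof}
The series $f$ is additive and $f'=1$, so $\Psi_1=1/f$. Put
$x'=\Phi x\Phi^{-1}$ and $z=x-y$. In $k((t))\ser{x,y}$ we have
$\Y_t=(t-x)^{-1}(t-z)$. Conjugating \eqref{eq:red} by $\gamma(y)^{-1}$ gives
\[
 \Phi^\natural\,\Y_t\,\overline{\Phi^\natural}\,S(y)
 =1+\bigl(f(t)-f(x')\bigr)^{-1}f(y).
\]
With $Q_t=(\overline{\Phi^\natural}S(y))^{-1}\in\U[[t]]$, this reads
\begin{equation}\label{eq:birk}
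 \bigl(f(t)-f(x')\bigr)\Phi^\natural\,(t-x)^{-1}(t-z)
 =\bigl(f(t)-f(x')+f(y)\bigr)Q_t.
\end{equation}
For $a=x$ or $z$, the right evaluation $\sum v_it^i\mapsto\sum v_ia^i$ has kernel
$\U[[t]](t-a)$. The value of $(f(t)-f(x'))\Phi^\natural$ at $x$ is
$\Phi f(x)-f(x')\Phi=0$. So the left side of \eqref{eq:birk} lies in
$\U[[t]](t-z)$. Let $Q$ be the value of $Q_t$ at $z$; its constant term is $1$.
Evaluating \eqref{eq:birk} at $z$ gives $Qf(z)Q^{-1}=f(x')-f(y)$. Applying the
inverse series $t-\eps t^q$, we obtain
\begin{equation}\label{eq:J}
 QzQ^{-1}=x'-y-\eps J,\qquad J=(x-y)^q-x^q+y^q.
\end{equation}

View $\U$ as $k\ser{z,y}$. After multiplying $Q$ on the right by a series in $z$,
we may assume that $Q=1$ when $y=0$. The right side of \eqref{eq:J} is primitive
for $\Delta$, because $p\eps=0$. Hence $(Q\otimes Q)^{-1}\Delta Q$ commutes with
$\Delta z$.

The centralizer of $\Delta z$ is $k[[z]]\otimes k[[z]]$. Indeed, encode the
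tensors with $r$ and $r'$ letters $y$ by commutative series in
$z_0,\dots,z_r,z'_0,\dots,z'_{r'}$, which record the powers of $z$. The commutator
with $\Delta z$ is multiplication by $z_0-z_r+z'_0-z'_{r'}$, and this is injective
unless $r=r'=0$. Setting $y=0$, we conclude that $\Delta Q=Q\otimes Q$.

Conjugation by a group-like series is its adjoint action, so it preserves Lie
series. Thus $QzQ^{-1}$ and $x'$ are Lie series. By \eqref{eq:J}, we have
$\eps J\in\mathfrak l\otimes k$, where $\mathfrak l$ is the free Lie ring on
$x,y$. Recall that $\mathfrak l$ is a direct summand of $\Z\langle x,y\rangle$.

Modulo $p$, brackets of iterated $p$-th powers of Lie elements are Lie elements.
Repeated use of Jacobson's formula therefore gives
\[
 J\equiv\ell_1^{\,p^{j-1}}+\ell_2^{\,p^{j-2}}+\dots+\ell_j,\qquad
 \ell_i\in\mathfrak l/p\mathfrak l,
\]
with $\ell_1=(x-y)^p-x^p+y^p\ne0$. This element has Poincar\'e--Birkhoff--Witt
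degree $p^{j-1}>1$, so it is not in $\mathfrak l/p\mathfrak l$. Hence some
integral linear form vanishes on $\mathfrak l$ and takes on $J$ a value prime to
$p$. This value kills $\eps$, and so does $p$. Thus $\eps=0$.
\end{proof}

\section{Existence}\label{s:exist}

Call a series over $\Q$ or $\Q_p$ \emph{bounded} if, for all $n$, its part
$\Phi_n$ of weight $n$ becomes integral after multiplication by $b_n$.

\begin{prop}\label{prop:exist}
There is a bounded $\Phi\in\DMRD(\Q)$ with $\mu=1$, which is even if $N\le2$.
Consequently $\Phi^{\B}=\sum\mu^n\Phi_n$ belongs to $\DMRD(\B)$.
\end{prop}

For $N\le2$, the condition $\mu=1$ means $\mu^2=1$. The second assertion follows
from the first, because the equations are homogeneous and $\B$ is torsion-free.

\subsection{Motivic input}
Let $K=\Q(\xi)$. Let $\pi_1$ be the fundamental group of
$\mathbb P^1\setminus(\{0,\infty\}\cup\Gamma)$ at the tangent vector $1$ at $0$,
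and let $I$ be the augmentation ideal of $\Z[\pi_1]$. The paths from this base
point to the tangent vector $-1$ at $1$ span a free $\Z[\pi_1]$-module $P$,
generated by the straight path $\mathrm{dch}$. The graded module of $P$ for the
powers of $I$ is $\Z\langle X\rangle$. We use the following facts.
\begin{enumerate}
\item[(M1)] The completion of $P\otimes\Q$ is the Betti realization of a
pro-object in the category of mixed Tate motives over $K$. Its canonical
realization is $\Q\ser X$, graded by weight. The group
$\mathrm{Gal}(\overline K/K)$ acts on the $p$-adic realization functor by tensor
automorphisms. It preserves the completion of $P\otimes\Z_p$, and acts on its
$n$-th graded piece by the $n$-th power of the cyclotomic character
\cite{De}, \cite[\S\S4--5]{DG}.
\item[(M2)] The automorphism group of the canonical fibre functor is
$\mathbb G_m\ltimes U$, where $U$ is pro-unipotent with positively graded Lie
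algebra. Consider the tensor isomorphisms $\tau$ from the Betti functor to the
canonical one that induce the identity of $\Z\langle X\rangle$. They form a
$U$-torsor over $\Q$, which therefore has a rational point \cite[\S2]{DG}.
\item[(M3)] For every such $\tau$ over a ring containing $\Q$, the series
$\tau(\mathrm{dch})$ is a point of $\DMRD$ with $\mu=1$. This is the motivic
origin of the relations \cite[\S5.3]{R}.
\end{enumerate}

\subsection{Solutions over $\Q_p$}
For $N=1$ the next lemma follows from \cite[\S3.2]{APS} and \cite{Fu}. We use the
same idea as \cite{APS}: take the solution fixed by a suitable Galois element.

\begin{lem}\label{lem:padic}
For every $p$ there is a bounded $\Phi^{(p)}\in\DMRD(\Q_p)$ with $\mu=1$.
\end{lem}

\begin{proof}
Let $g\in\mathrm{Gal}(\overline K/K)$ have cyclotomic character
$c\in\Z_p^\times$, not a root of unity. Since $c^n\ne1$ for $n\ge1$, successive
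approximation shows that every element of $cU(\Q_p)$ is conjugate to $c$ under
$U(\Q_p)$. So there is a $\tau$ over $\Q_p$, as in (M2), such that
$\tau g\tau^{-1}$ is multiplication by $c^n$ in weight $n$. Put
$\Phi^{(p)}=\tau(\mathrm{dch})$. Then
\begin{equation}\label{eq:proj}
 \tau\Bigl(\,\prod_{0\le j<n}(g-c^j)\,\mathrm{dch}\Bigr)
 =\prod_{0\le j<n}(c^n-c^j)\;\Phi^{(p)}_n+(\text{higher weights}).
\end{equation}
The argument of $\tau$ is integral, hence so is its leading term. Thus
$\prod_{j=1}^n(c^j-1)$ is a denominator for $\Phi^{(p)}_n$.

In case (a) of \S\ref{ss:statement}, choose $g$ so that $c$ generates
$\Z_p^\times$ topologically. In case (c) take $c=1+N$, and in case (d) take $c=3$.
Each time the product has valuation $v_p(b_n)$.

There remains case (b), where $p=2$ and $N$ is odd. The prime $2$ is unramified in
$K$. The numbers $-1$, $\sigma$ and $1-\sigma$, for
$\sigma\in\Gamma\setminus\{1\}$, are units above $2$. By Kummer theory, some $g$
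fixes their square roots and moves $\sqrt2$. Then $c\equiv5\bmod8$, and the
product has the valuation of $4^nn!$.

Let $z$ be the coordinate on $\mathbb P^1$. The double coverings $\sqrt{z-a}$, for
$a\in\{0\}\cup\Gamma$, give a basis of $\mathrm{Hom}(\pi_1,\Z/2)$. By its choice,
$g$ acts trivially on their fibres at the base point, and at the tangent vector
$-\sigma$ at each $\sigma\in\Gamma$. So $g$ multiplies any path between these
points by an element of the Frattini subgroup of the pro-$2$ completion of
$\pi_1$. Such an element lies in $1+2I+I^2$.

Work modulo $I^{n+1}$, and consider the ring $\Lambda=\sum_i2^{-i}I^i\Z_2$. Then
$1+2I+I^2\subset1+4\Lambda$. The ring $\Lambda$ is generated by the elements
$u=(\ell-1)/2$, where $\ell$ runs over the standard loops around $0$ and the
points of $\Gamma$. Since $g$ raises local monodromy to the power $c$, the element
$g(u)$ is conjugate under $1+4\Lambda$ to
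\[
 \tfrac12\bigl((1+2u)^c-1\bigr)\equiv cu+c(c-1)u^2\equiv u\pmod{4\Lambda}.
\]
So $g\equiv1\bmod4$ on $\Lambda$, and on the $\Lambda$-module generated by
$\mathrm{dch}$. The argument of $\tau$ in \eqref{eq:proj} is therefore divisible
by $4^n$ in that module, and its leading term is divisible by $2^n$. Hence
$2^nn!\,\Phi_n^{(2)}$ is integral, as required.
\end{proof}

\subsection{Successive approximations}
We now prove Proposition~\ref{prop:exist}. Let $\mathfrak d_n$ be the part of
weight $n$ of Racinet's Lie algebra $\mathfrak{dmrd}_0$ over $\Q$. For $\psi$ in
$\mathfrak d_n\otimes\Q_p$, the part of weight $jn$ of the exponential $\Exp\psi$
in $\MT$ is $1/j!$ times an integral form of degree $j$ in $\psi$
\cite[\S3.1]{R}. By \eqref{eq:pd}, $\Exp\psi$ is bounded if $\psi$ is, and bounded
series are stable under $\pmt$.

Start from any $\Phi\in\DMRD(\Q)$ with $\mu=1$, even if $N\le2$
\cite[\S5.2]{R}. Suppose that $\Phi$ is bounded in weights below $n$, and agrees
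there with every $\Phi^{(p)}$. By Racinet's theorem,
$\Phi_n-\Phi_n^{(p)}\in\mathfrak d_n\otimes\Q_p$.

Let $M$ be the lattice spanned by the words in
$\Q\langle X\rangle_n/\mathfrak d_n$. The class of $b_n\Phi_n$ lies in
$M\otimes\Z_p$ for every $p$, hence in $M$. So $\Phi_n+\psi$ is bounded for some
$\psi\in\mathfrak d_n$. We take $\psi=0$ if $\Phi_n=0$, so that evenness is
preserved. Replace $\Phi$ by $\Exp(\psi)\pmt\Phi$. Then replace each $\Phi^{(p)}$
by $\Exp(\Phi_n-\Phi_n^{(p)})\pmt\Phi^{(p)}$, which is still bounded.

The hypothesis now holds for $n+1$, and the weights below $n$ have not changed.
The limit is the required series. \qed

\section{Transitivity}\label{s:trans}

Let $R=\bigoplus R_n$ be the graded ring of the scheme $\DMR$, and let $\Phi$ now
be the universal solution. Each $R_n$ is a finitely generated abelian group.

We first record the invariants of $\Phi^\B$. Differentiating \eqref{eq:add} twice
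at $u=0$ gives $f''=6S_2f$. That is, for every solution,
\begin{equation}\label{eq:ode}
 (2n+1)!\,S_{2n}=(6S_2)^n.
\end{equation}
Also $S_2=-c_{2,1}$ by \eqref{eq:Sc}. Since $\B$ is torsion-free,
Proposition~\ref{prop:func} shows that $\Phi^\B$ has
\begin{gather*}
 f=\frac2\mu\sinh\frac{\mu t}2,\qquad H=e^{\mu t/2},\qquad F=e^{\mu t/N},\qquad
 D_{m,\sigma}=e^{c_{m,\sigma}t},\\
 c_{2n,1}=-\frac{B_{2n}\,\mu^{2n}}{2\,(2n)!},\qquad c_{2,-1}=\frac{\mu^2}{48},
\end{gather*}
whenever these are defined. Here the $B_{2n}$ are the Bernoulli numbers.

\subsection{The map to the base}\label{ss:beta}
We define a graded homomorphism $\beta_p:\B_{(p)}\to R_{(p)}$ in each of the four
cases of \S\ref{ss:statement}.

(a) By von Staudt's theorem, $c_{p-1,1}(\Phi^\B)$ is a unit multiple of $z$. Send
$D_{p-1,1}(\Phi^\B)$ to $D_{p-1,1}(\Phi)$. Send $\mu$ to $2h$, or $\mu^2$ to
$24S_2$ if $N\le2$. In both cases $\mu^2$ goes to $24S_2$.

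There is one relation to check. By \eqref{eq:Sc}, $c_{p-1,1}$ equals
$-\frac{p-1}2S_{p-1}$ plus an integral polynomial in the lower $S_m$. By
\eqref{eq:ode}, it follows that $p\,c_{p-1,1}=rS_2^{(p-1)/2}$ in $R_{(p)}$, for
some $r\in\Z_{(p)}$. Specializing to $\Phi^\B$ determines $r$, and shows that this
is the required relation.

(b) If $N\ge3$, send $e^{\mu t/2}$ to $H$. If $N=1$, send $\cosh(\mu t/2)$ to
$f'=\sum a_mt^m$. To see that this is multiplicative, differentiate
\eqref{eq:add} in $t$ and keep the terms of even degree in $t$. This gives
$a_{2i}a_{2j}=\binom{2i+2j}{2i}a_{2i+2j}$.

(c) Send $e^{\mu t/N}$ to $F$.

(d) Send $D_{2,-1}(\Phi^\B)=e^{zt/3}$ to $D_{2,-1}(\Phi)$. If $N>2$, send $\mu/2$
to $h$. The relation to check is $h^2=12c_{2,-1}$. It holds because $h^2=6S_2$,
and $S_2=2c_{2,-1}$ by \eqref{eq:two}.

In all cases $\beta_p(\mu^2)=24S_2$, and $\beta_p(\mu/2)=h$ if $N\ge3$. So after
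tensoring with $\Q$, every $\beta_p$ becomes the map \eqref{eq:mu}. Since $R_n$ is
finitely generated, a family of elements of the $(R_n)_{(p)}$ with a common image
in $R_n\otimes\Q$ comes from a unique element of $R_n$. The $\beta_p$ therefore
come from a unique homomorphism $\B\to R$. This defines $\beta$.

\begin{prop}\label{prop:key}
Over $R_{(p)}$, the solutions $\Phi$ and $\tilde\Phi=\beta_p(\Phi^\B)$ have the
same reflection datum.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:func}, the datum is determined by $S$ if $N\le2$, and by
$S$, $h$ and $F$ if $N\ge3$. The two solutions have the same $h$ and the same
$24S_2$.

It is enough to show that they have the same $S$. Indeed, they then have the same
$H$. The series $F$ agree by construction in case (c), by $F^N=H^2$ in cases (a)
and (b), and by $F^{N/2}=H/E_{-1}=H$ in case (d).

Suppose that the series $S$ first differ in weight $m$, which is even. Put
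$\eps=S_m(\Phi)-S_m(\tilde\Phi)$. Comparing the two equations \eqref{eq:add} in
total degree $m+1$ gives
\begin{equation}\label{eq:binom}
 \binom{m+1}j\,\eps=0\qquad(2\le j\le m-1).
\end{equation}
We shall reach a contradiction by showing that $\eps=0$.

\emph{The prime $2$, cases \textup{(b)} and \textup{(c)}.} If $N\ge3$, the series
$H$ agree, either by construction or because $H=F^{N/2}$. Hence so do their even
parts $f'$. If $N=1$, the series $f'$ agree by construction. Thus $(m+1)\eps=0$,
and $m+1$ is odd.

\emph{The prime $2$, case \textup{(d)}.} The coefficients $c_{2,-1}$ agree, so
$m=2n\ge4$. By the first equation of \eqref{eq:two}, the series $2C$ agree below
weight $m$ and differ by $\eps$ in weight $m$. The series $2C^2$ agree in weight
$m$, since $2C^2-2\tilde C^2=(2C-2\tilde C)(C+\tilde C)$. By \eqref{eq:Sc}, the
coefficients $c_{m,1}$ differ by $-n\eps$. So the second equation of
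\eqref{eq:two} gives $(1-n(2n-1))\eps=0$. Equation \eqref{eq:binom} for $j=2$
gives $n(2n+1)\eps=0$. Adding the two, we get $(2n+1)\eps=0$.

\emph{Odd $p$, with $m+1<p$.} If $m=2$, we have $24\eps=0$ and $p\ge5$. If
$m\ge4$, use \eqref{eq:binom} with $j=2$.

\emph{Odd $p$, with $m+1=p$.} In case (a), the coefficients $c_{p-1,1}$ agree by
construction, and they differ by $-\frac{p-1}2\eps$. In case (c), the series $F$
agree, hence so do the series $H$ and the $E_\sigma$ for $\sigma\ne1$. Since
$\Psi_\sigma=E_\sigma/f$, all the $e_{i,\sigma}$ with $i<m$ agree, and the
$e_{m,\sigma}$ with $\sigma\ne1$ differ by $\eps$.
Proposition~\ref{prop:func}(iii) gives $\eps=0$.

\emph{Odd $p$, with $m+1>p$.} Let $q$ be the largest power of $p$ not exceeding
$m+1$. If $q<m+1$, then $q\le m-1$ by parity. The integer $\binom{m+1}q$ is prime
to $p$ by Lucas's theorem, so $\eps=0$.

If $q=m+1$, then $q\ge p^2$ and $\binom q{q/p}$ has valuation $1$, so $p\eps=0$.
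Pass to the quotient $k$ of $R_{(p)}$ by the degrees above $m$, and kill the
letters $x_\sigma$ with $\sigma\in\Gamma\setminus\{1\}$. We get two homogeneous
solutions for $N=1$, whose data agree modulo $k_m$.
Proposition~\ref{prop:action}(iii) yields a homogeneous solution with
$f=t+\eps t^q$. Since $\eps$ kills the positive degrees of $k$,
Proposition~\ref{prop:jac} applies and gives $\eps=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The point $\beta(\Phi^\B)$ is the identity of $\B$, because this is true over $\Q$
and $\B$ is torsion-free. So $\lambda(\Phi^\B)$ lies in $\DMRD_\lambda(k)$ for
every $\lambda$. This proves (iii).

For $\Phi\in\DMR(k)$, let $D^{(p)}(\Phi)\in k_{(p)}[[t]]$ be the image of
$D_{p-1,1}$ in case (a), the image of $D_{2,-1}$ in case (d), and $1$ otherwise.
We claim that
\[
 \beta(\Phi)=\beta(\tilde\Phi)\iff
 \rho(\Phi)=\rho(\tilde\Phi)\ \text{ and }\
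 D^{(p)}(\Phi)=D^{(p)}(\tilde\Phi)\text{ for all }p.
\]
Equalities in $k$ can be checked in all the $k_{(p)}$. The map $\beta_p$ was built
from $\rho$ and $D^{(p)}$. Conversely, it determines $D^{(p)}$ by construction,
and $\rho$ by Proposition~\ref{prop:key}. This proves the claim.

Since $\beta(1)=0$, the set $\DMR_0(k)$ consists of the solutions with trivial
$\rho$ and trivial $D^{(p)}$. Note that \eqref{eq:wt1} is a condition on $\rho$
alone. Proposition~\ref{prop:action} and Lemma~\ref{lem:D} now give
\[
 \DMR_0(k)\pmt\DMR_\lambda(k)\subset\DMR_\lambda(k),\qquad
 \DMR_\lambda(k)\pmt\DMR_\lambda(k)^{\pmt-1}\subset\DMR_0(k).
\]
Thus $\DMR_0(k)$ is a subgroup and $\DMR_\lambda(k)$ is a coset of it. This proves
(i) and (ii) for $\DMR$. For $\DMRD$, intersect with the subgroup defined by
\eqref{eq:dist}. \qed

\subsection{Consequences}\label{ss:cons}

\subsubsection{The ring of formal values}
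Let $R^0$ be the Hopf algebra of the group scheme $\DMR_0$ over $\Z$. The solution
$\Phi^\B$ gives an isomorphism of graded rings
\[
 R\simeq\B\otimes R^0,
\]
and likewise for $\DMRD$. Over $\Q$, this is the decomposition from which Racinet
deduces \'Ecalle's theorem \cite[\S5.3]{R}. By Proposition~\ref{prop:key}, the
$S_m$ and the $e_{m,\sigma}$ lie in the torsion-free subring $\B$. So Euler's
evaluations of these quantities hold exactly in $R$, and not only up to torsion.

\subsubsection{Torsion-free rings}
\begin{cor}
Let $k$ be torsion-free. Fix a value in $k\otimes\Q$ for $\mu$, or for $\mu^2$ if
$N\le2$. The corresponding fibre of $\DMR(k\otimes\Q)$, or of $\DMRD(k\otimes\Q)$,
contains a series with coefficients in $k$ if and only if $\mu^n/b_n\in k$ for all
$n$ (for all even $n$ if $N\le2$).
\end{cor}

\begin{proof}
The condition says that $\B$ is mapped into $k$. It is necessary because $\beta$
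is defined over $\Z$, and sufficient by Theorem~\ref{th:main}(iii).
\end{proof}

\subsubsection{The affine line does not suffice}
Take $N=1$, $p\ge5$ and $k=\mathbb F_p[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2)$. The
series $1+\eps_it$ is exponential. By \S\ref{ss:statement}(a) and
Theorem~\ref{th:main}(iii), there are solutions $\Phi_i$ with $c_{2,1}=0$ and
$c_{p-1,1}=\eps_i$.

By Proposition~\ref{prop:key} and von Staudt's theorem, every solution over $k$
satisfies $c_{2p-2,1}=r\,c_{p-1,1}^2$ for a fixed $r\in\mathbb F_p^\times$. The
product $\Phi_1\pmt\Phi_2$ has $c_{2p-2,1}=0$ and
$c_{p-1,1}^2=2\eps_1\eps_2\ne0$, so it is not a solution. Thus the solutions with
$\zeta(2)=0$ do not form a group over $k$.

\medskip
Theorem~\ref{th:main} reduces all questions about the torsion of $R$ to the group
scheme $\DMR_0$. We leave the following open.

\begin{prob}
For which pairs $(N,p)$ is $\DMR_0$ flat over $\Z_{(p)}$?
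\end{prob}

\end{document}
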